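# Approximate leave-one-out cross-validation without Gaussianity or strong convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Approximate leave-one-out cross-validation (ALO) replaces $n$ refits by a formula that makes no reference to the law of the data. Yet for nonsmooth penalties and $p\asymp n$, the existing guarantees assume Gaussian features, and almost all assume a ridge term. For least squares with noisy responses and a bounded, non-interpolating fit, we remove both assumptions. For the Lasso, the generalized Lasso and polyhedral constraints, ALO is consistent for leave-one-out and for the true risk under any design with i.i.d. rows and operator norm $O(\sqrt n)$. If the rows satisfy a density bound, the same holds for every convex penalty. The regression function is arbitrary. For Lipschitz convex losses, arbitrary responses and strongly convex penalties, we show that ALO computed after a vanishing random tilt of the objective is consistent. This last property holds for all such losses and penalties if and only if a typical observation is nearly orthogonal to all the others.

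## 1. Introduction

ALO for nonsmooth problems was developed by Obuchi and Kabashima [16], Rahnama Rad and Maleki [18], and Wang et al. [20]. In the regime $p\asymp n$, the best previous results are the following.

- Auddy et al. [1] treat the elastic net. Lin et al. [14] treat blockwise penalties with a ridge term, at a near-parametric rate. Both assume Gaussian features.
- Bellec [3] treats every finite, strongly convex penalty, with mean squared error $O(1/n)$. He assumes Gaussian features, a single-index model, and bounded Lipschitz scores.
- Without a ridge term, Bellec [2, §2] uses [8] to obtain consistency for the Lasso. He assumes Gaussian features, Gaussian noise, and a sufficiently sparse linear model.
- Zou et al. [23] prove that exact leave-one-out is consistent for the risk with nonsmooth penalties, again with a ridge term.

For non-Gaussian features there is a theory for ridge regression [17] and for smooth ridge-penalized M-estimation [11]. There are also descriptions of the law of nonsmooth estimators under independent entries [12], block dependence [13], or a Poincaré inequality [22]. To my knowledge, none of these proves consistency of ALO for a nonsmooth penalty. Xu et al. [21] single out consistency under more general assumptions as a main open question.

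Under Gaussian features the ALO weights are all asymptotically equal, so ALO reduces to a mean-field correction. The proofs in [2, 3] rest on this fact. The reason to prefer ALO, however, is that it should still work when the weights differ and Gaussian universality fails. We prove that it does.

The argument has three steps.

1. For i.i.d. rows with a bounded design norm, the quadratic forms $x\mapsto x^\top Bx$ with $\|B\|\le1$ have metric entropy $o(n)$.
2. Consequently, the vector of leverages takes essentially $e^{o(n)}$ values. Each linear functional of that vector is a divergence and concentrates exponentially. So the leverages do not depend on the noise.
3. Each residual is then nearly affine in its own response, which is the property that makes ALO accurate.

The principle that low complexity forces mean-field behaviour is borrowed from nonlinear large deviations [9].

## 2. Results

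The pairs $(x_i,y_i)$, $i\le n$, are i.i.d. copies of $(x,y)$, with $x\in\mathbb R^p$ and $p\le Kn$. The penalty $R$ is deterministic, closed, proper and convex. The law and the penalty may depend on $n$. The constant $K\ge4$ does not. The design $X$ has rows $x_i^\top$, and $\|\cdot\|$ is the Euclidean or operator norm. Write $\mathbb B_L=\{B:0\preceq B\preceq LI\}$.

Our basic design assumption is

**(X)** $\ \mathbb P(\|X\|\le1)\to1$.

On the usual scale, where entries have size one, this says $\|X\|\le C\sqrt n$: we have divided the features by $C\sqrt n$ and multiplied the coefficients by it. Every uniformly sub-Gaussian feature vector satisfies (X), whatever the dependence between its coordinates.

### 2.1 Least squares

Let $\hat b$ be the minimum-norm minimizer of $\frac12\|y-Xb\|^2+R(b)$, and let $\hat b^{(-i)}$ be the fit without observation $i$. Put
$$r=y-X\hat b,\qquad H=\frac{\partial (X\hat b)}{\partial y},\qquad e_i=y_i-x_i^\top\hat b^{(-i)},\qquad e_i^{\rm ALO}=\frac{r_i}{1-H_{ii}}.$$
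The map $y\mapsto r$ is monotone and 1-Lipschitz, so $H$ exists almost everywhere and $0\le H_{ii}\le1$. This is the standard, unmodified ALO. For the Lasso, $H$ is the projection onto the span of the active columns [19]. Let $\nu=1-\operatorname{tr}H/n$.

We make two further assumptions.

**(Y)** $y=\zeta+\tau g$, where $g\sim N(0,1)$ is independent of $(x,\zeta,\tau)$. Moreover $\tau>0$, $\mathbb E[1/\tau\mid x]\le K$ and $\mathbb Ey^2\le K$.

**(F)** Minimizers exist for every data set, and $\|\hat b\|=O_P(\sqrt n)$.

Assumption (Y) allows any regression function, with heteroscedastic Gaussian, Laplace or Student noise. On the usual scale, (F) says that the coefficient vector has bounded norm.

Call $R$ **tame** if, for every $\delta>0$, the Jacobians $\nabla\operatorname{prox}_R(z)$, for $z$ outside a null set, can be covered by $e^{O(n)}$ operator-norm balls of radius $\delta$.

Two optional design conditions will appear.

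**(S)** For every $\alpha>0$ there is $c>0$ with $\sup\{\mathbb P(x^\top Bx<c):B\in\mathbb B_1,\ \operatorname{tr}B\ge\alpha n\}\to0$.

**(H)** There are a constant $\Lambda\ge1$ and deterministic matrices $\Gamma\succeq0$ such that, for every $\delta>0$,
$$\sup_{B\in\mathbb B_1}\mathbb P\big(x^\top Bx\notin[\operatorname{tr}(\Gamma B)-\delta,\ \Lambda\operatorname{tr}(\Gamma B)+\delta]\big)\to0 .$$

With $\Lambda=1$, (H) is the usual concentration of quadratic forms from random matrix theory. With $\Lambda>1$ it covers mixtures of such laws with comparable covariances. If $\Gamma\succeq I/(Kn)$, then (H) implies (S).

**Theorem 1.** *Assume (X), (Y), (F) and any one of the following.*

- *(a) $R$ is arbitrary, and $x$ has a density bounded by $(K\sqrt n)^p$.*
- *(b) At every point, $\operatorname{prox}_R$ agrees with one of $e^{O(n)}$ fixed affine maps.*
- *(c) $R$ is tame and $\mu_0$-strongly convex, for a fixed $\mu_0>0$.*
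- *(d) $R$ is tame and (S) holds.*

*Then:*

*(i) For all $c,\delta>0$,*
$$\mathbb P\big(1-H_{11}\ge c,\ |e_1^{\rm ALO}-e_1|>\delta\big)\to0,\qquad \mathbb P\big(|e_1|\le 1/c,\ |r_1-(1-H_{11})e_1|>\delta\big)\to0.$$

*(ii) Suppose the fit is non-interpolating, meaning $(1-H_{11})^{-1}=O_P(1)$. Let $\psi(t,y)$ be bounded, measurable and uniformly Lipschitz in $t$. Then the three quantities*
$$\frac1n\sum_i\psi(y_i-e_i^{\rm ALO},y_i),\qquad \frac1n\sum_i\psi(y_i-e_i,y_i),\qquad \mathbb E\big[\psi(x^\top\hat b,y)\mid \hat b\big]$$
*differ by $o_P(1)$. Here $(x,y)$ is a new observation, and $e_i^{\rm ALO}$ is arbitrary when $H_{ii}=1$.*

*(iii) Under (H), $\mathbb E\big(\nu-\Lambda(1-H_{11})\big)_+\to0$. If $\Lambda=1$, then $\mathbb E|H_{11}-\operatorname{tr}H/n|\to0$.*

By exchangeability, (i) says that ALO is accurate for all but $o_P(n)$ of the observations whose denominator is not small. The denominators are observable. In case (c), non-interpolation is automatic, because $H\preceq I/(1+\mu_0)$ when $\|X\|\le1$.

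**Examples.** Case (a) covers independent coordinates with bounded densities on the usual scale. It also covers any feature vector plus a small independent Gaussian noise, and mixtures of such laws.

Case (b) covers any sum of $\|Db\|_1$, a convex quadratic, and a constraint $Cb\le d$, where $C$ and $D$ have $O(n)$ rows. Indeed, the proximal point is an affine function of $z$ once the signs of $Db$ and the active constraints are given. This includes the Lasso, the elastic net, the fused Lasso, and nonnegative or monotone regression. For these estimators Theorem 1 has no design hypothesis besides (X).

A penalty is tame whenever its Jacobians are a uniformly Lipschitz function of a parameter in the unit ball of a normed space of dimension $O(n)$. This covers the following penalties.

- Separable penalties, whose Jacobians are diagonal.
- The group Lasso with any group sizes, whose Jacobians have blocks $a_kI+c_ku_ku_k^\top$ with $a_k,c_k\in[0,1]$ and $\|u_k\|=1$.
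- The nuclear norm, whose Jacobians are determined by the thin singular-vector matrices and $O(p)$ multipliers in $[0,1]$ [7].

For the Lasso, the two conditions on the fit can be verified. No sparsity is needed.

**Corollary 2.** *Let $R=\lambda\|\cdot\|_1$ with any fixed $\lambda>0$. Assume (X), (Y), (H), $\mathbb Ey^4\le K$, and, for all unit vectors $u$,*
$$n\,\mathbb E(u^\top x)^2\ge1/K,\qquad n^2\,\mathbb E(u^\top x)^4\le K.$$
*Then (F) holds and the fit is non-interpolating, so Theorem 1(ii) applies. Moreover,*
$$\frac1n\sum_ie_i^2=\mathbb E[(y-x^\top\hat b)^2\mid\hat b]+o_P(1).$$
*If $\Lambda=1$, generalized cross-validation, $\|r\|^2/(n\nu^2)$, is also consistent for this mean squared error.*

### 2.2 General losses and a sharp design condition

Now the responses are arbitrary, and may for instance be class labels. We assume

**(D)** $\ \|x\|\le1$ and $\mathbb E\,xx^\top\preceq(K/n)I$.

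Let $\mathcal T$ be the self-adjoint operator on symmetric matrices defined by $\langle M,\mathcal TM\rangle=\mathbb E(x^\top Mx)^2$. Put
$$\kappa=n\,\mathbb E(x_1^\top x_2)^4=n\operatorname{tr}\mathcal T^2,\qquad \omega=\text{the sum of the $p$ largest eigenvalues of }\mathcal T .$$
Then $\omega\le\min(1,\sqrt{K\kappa})$. We call the design **incoherent** if $\kappa\to0$. By Lemma 5 below, this is equivalent to $\max_{j\ge2}|x_1^\top x_j|\to0$ in probability. That lemma also shows that (X) implies (D) and incoherence, up to an event of vanishing probability.

Let $\ell(\cdot,y)$ be convex, with $|\ell'|\le1$ and $\ell'$ $\beta$-Lipschitz. Let $R$ be $\mu$-strongly convex. Draw $g\sim N(0,I_p)$ independently of the data, and let $\hat b_\sigma$ minimize
$$\sum_i\ell(x_i^\top b,y_i)+R(b)-\sigma g^\top b .$$
Let $t_i^{{\rm LOO},\sigma}$ be the leave-one-out predictions for this objective. The case $\sigma=0$ is the original problem.

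Put $t_i=x_i^\top\hat b_\sigma$, $s_i=\ell'(t_i,y_i)$ and $d_i=\ell''(t_i,y_i)$, with $d_i=0$ where it is undefined. Let $D=\operatorname{diag}(d_i)$ and define
$$J=\nabla^2R^*(\sigma g-X^\top s),\qquad A=J(I+X^\top DXJ)^{-1},\qquad t_i^{{\rm ALO},\sigma}=t_i+\frac{s_i\,x_i^\top Ax_i}{1-d_i\,x_i^\top Ax_i}.$$
For $\sigma>0$ the Hessian $J$ exists almost surely, and $A$ is the matrix $A_{\rm der}$ of [3].

**Theorem 3.** *Under (D), for every $\sigma>0$ and an absolute constant $C$,*
$$\mathbb E\big(t_1^{{\rm ALO},\sigma}-t_1^{{\rm LOO},\sigma}\big)^2\le\frac{C(1+\beta/\mu)}{\mu^2}\;\omega\,\exp\Big(\frac{\sqrt{2\log(1/\omega)}}{\sigma}\Big),$$
$$\mathbb E\big(t_1^{{\rm LOO},\sigma}-t_1^{{\rm LOO},0}\big)^2\le K^2\sigma^2/\mu^2 .$$

Suppose the design is incoherent, and let $\sigma\to0$ with $\sigma\ge2/\sqrt{\log(1/\omega)}$. Then both bounds vanish, so one tilted fit recovers the leave-one-out predictions of the original estimator.

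If $\operatorname{Var}(x^\top Mx)\le K\|M\|_F^2/n^2$ for all symmetric $M$, then $\omega=O(1/n)$. In that case the first bound is $n^{-1+o(1)}$ for fixed $\sigma$.

Nonsmooth 1-Lipschitz convex losses, such as the hinge and quantile losses, are covered through their Moreau envelopes. The envelope with $\beta$-Lipschitz derivative lies below the loss by at most $1/(2\beta)$. By strong convexity, this changes a leave-one-out prediction by at most $K/(2\beta\mu)$ in mean square. It then suffices to let $\beta\to\infty$ slowly.

Incoherence is also necessary.

**Theorem 4.** *Assume (D) and $\kappa\ge\kappa_0>0$. For every $\sigma\ge0$ there is a smooth, 1-strongly convex penalty such that, with the loss $\ell(t,y)=-t$,*
$$\mathbb E\big(t_1^{{\rm ALO},\sigma}-t_1^{{\rm LOO},\sigma}\big)^2\ge c(K,\kappa_0)>0 .$$

**Scope.** Theorem 1 gives no rate. It justifies tuning over a fixed finite grid, but we do not prove uniformity over a continuum of penalties. For non-quadratic losses we need both strong convexity and the tilt. In particular, we do not recover the $1/n$ rate that [3] obtains for the untilted statistic under Gaussian features.

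## 3. Four lemmas

**Lemma 5.** *Under (D), $\kappa\to0$ if and only if $\max_{j\ge2}|x_1^\top x_j|\to0$ in probability. Under (X), $\mathbb P(\|x\|>1)=o(1/n)$, and the law conditioned on $\|x\|\le1$ is incoherent and satisfies (D) for large $n$.*

*Proof.* Assume (D). For $a>0$ and $\|v\|\le1$, put $\rho_a(v)=\mathbb P(|v^\top x|>a)$, so that $n\rho_a\le K/a^2$. We have
$$a^4\,n\mathbb E\rho_a(x)\le\kappa\le a^2K+n\mathbb E\rho_a(x).$$
Hence $\kappa\to0$ if and only if $n\rho_a(x)\to0$ in probability for every $a$. The first claim follows, because
$$\mathbb P\Big(\max_{j\ge2}|x_1^\top x_j|\le a\Big)=\mathbb E(1-\rho_a(x))^{n-1}.$$

Now assume (X). Since $\max_i\|x_i\|\le\|X\|$, we have $n\mathbb P(\|x\|>1)\to0$. So (X) also holds for the conditioned law, which we now use.

For a unit vector $u$, the sum $\|Xu\|^2$ has some mean $m$ and variance at most $m$. If $m>4$, Chebyshev's inequality gives $\mathbb P(\|Xu\|^2\le1)<1/2$. This proves (D) for large $n$.

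Finally, fix an integer $k>a^{-2}$ and take a new row $x$. If $\|X\|\le1$, fewer than $k$ indices $j$ have $|x^\top x_j|>a$. Given $x$, the number of such indices is $\operatorname{Bin}(n,\rho_a(x))$. For each $c>0$, the probability $\mathbb P(\operatorname{Bin}(n,c/n)\ge k)$ stays bounded away from zero. Therefore $n\rho_a(x)\to0$ in probability. ∎

**Lemma 6.** *Assume (D) and $\kappa\to0$, and fix $L$. There are finite sets $\mathcal Q_n\subset\mathbb B_L$ with $\log|\mathcal Q_n|=o(n)$ and*
$$\sup_{B\in\mathbb B_L}\ \min_{Q\in\mathcal Q_n}\mathbb E\big(x^\top(B-Q)x\big)^2\to0 .$$

*Proof.* Let $a=\max(\kappa,1/n)^{1/8}$. At most $\kappa n/a^4\le a^4n$ eigenvalues of $\mathcal T$ exceed $a^2/n$. The component of $\mathcal T^{1/2}B$ in the span of their eigenvectors has norm at most $L$. The orthogonal component has norm at most $aL\sqrt K$, since $\|B\|_F^2\le L^2Kn$.

So $\mathcal T^{1/2}\mathbb B_L$ can be split into at most $(3/a)^{a^4n}$ sets of diameter $O(a)$. Choose one matrix from each. ∎

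**Lemma 7.** *Let $f:\mathbb R^d\to\mathbb R^d$ be 1-Lipschitz and $g\sim N(0,I_d)$. There are absolute constants $C,c>0$ such that:*

*(i) $\mathbb P\big(\operatorname{div}f(g)-\mathbb E\operatorname{div}f(g)>\delta d\big)\le Ce^{-c\delta^2d}$ for $0<\delta<1$;*

*(ii) $\operatorname{Var}\operatorname{tr}(M\nabla f(g))\le12\|M\|_F^2$ for every matrix $M$.*

*Proof.* We may assume $\mathbb Ef=0$. The Gaussian Poincaré inequality then gives $\mathbb E\|f\|^2\le d$.

(i) Let $\lambda=\delta/8$. The map $g\mapsto g+\lambda f(g)$ is a bi-Lipschitz bijection, so
$$\mathbb E\big[\det(I+\lambda\nabla f)\,e^{-\lambda g^\top f-\lambda^2\|f\|^2/2}\big]=1 .$$
The power series of the logarithm gives $\log\det(I+\lambda\nabla f)\ge\lambda\operatorname{div}f-\lambda^2d$. Also, $\|f\|\le2\sqrt d$ outside an event of probability $e^{-d/2}$. By Markov's inequality,
$$\operatorname{div}f-g^\top f\le4\lambda d=\delta d/2$$
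outside an event of probability $e^{-\lambda^2d}+e^{-d/2}$.

Next, $4g^\top f=\|g+f\|^2-\|g-f\|^2$. Both norms are 2-Lipschitz functions of $g$, with second moment at most $4d$. By Gaussian concentration, $g^\top f\le\mathbb E\,g^\top f+\delta d/2$ outside an event of probability $Ce^{-c\delta^2d}$. Stein's identity $\mathbb E\,g^\top f=\mathbb E\operatorname{div}f$ finishes the proof.

(ii) We follow [4]. Put $h=Mf$, so that $\mathbb E\|h\|^2\le\|M\|_F^2$ by the Poincaré inequality. The second-order Stein identity [4] gives
$$\mathbb E(g^\top h-\operatorname{div}h)^2=\mathbb E\|h\|^2+\mathbb E\operatorname{tr}[(\nabla h)^2]\le2\|M\|_F^2 .$$
Also, $\operatorname{Var}(g^\top h)\le\mathbb E\|h+\nabla f^\top M^\top g\|^2\le4\|M\|_F^2$. The claim follows because $(2+\sqrt2)^2\le12$. ∎

For a design $X$, a matrix $J\succeq0$ and a set of rows $\mathcal I$, define
$$N(J)=(I+XJX^\top)^{-1},\qquad B_{\mathcal I}(J)=J-JX_{-\mathcal I}^\top\big(I+X_{-\mathcal I}JX_{-\mathcal I}^\top\big)^{-1}X_{-\mathcal I}J ,$$
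where $X_{-\mathcal I}$ omits the rows in $\mathcal I$. Equivalently,
$$v^\top B_{\mathcal I}(J)v=\min_{u:\,u_{\mathcal I}=0}\big\{(v-X^\top u)^\top J(v-X^\top u)+\|u\|^2\big\}.$$
So $B_{\mathcal I}(J)$ is increasing in $J$, and $0\preceq B_\emptyset(J)\preceq B_{\mathcal I}(J)\preceq J$. Write $\phi(u)=1/(1+u)$.

**Lemma 8.** *Fix $X$ and $J$. Let $\pi(1),\dots,\pi(n)$ be independent and uniform on $\{1,\dots,m\}$, and let $\mathcal I_k=\pi^{-1}(k)$. Then*
$$\mathbb E_\pi\sum_i\big|N(J)_{ii}-\phi\big(x_i^\top B_{\mathcal I_{\pi(i)}}(J)x_i\big)\big|\le\|J\|\,\|XX^\top\|_F\sqrt{n/m}.$$

*Proof.* Write $N=N(J)$. For a block $\mathcal I$, put $M=X_{\mathcal I}B_{\mathcal I}(J)X_{\mathcal I}^\top$. The Schur complement formula gives $N_{\mathcal I\mathcal I}(I+M)=I$. Its diagonal entries yield
$$|N_{ii}-\phi(M_{ii})|\le\sum_{j\in\mathcal I,\,j\ne i}|N_{ij}||M_{ij}| .$$
Sum over $i$ and apply Cauchy–Schwarz. The squared Frobenius norms of the matrices $M$ sum to at most $\|J\|^2\|XX^\top\|_F^2$. The sum of $N_{ij}^2$ over distinct $i,j$ in a common block has mean at most $\|N\|_F^2/m\le n/m$. ∎

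## 4. The leverages do not depend on the noise

In this section we work under the hypotheses of Theorem 1.

By Lemma 5, conditioning on $\|x\|\le1$ changes the law of $n+1$ observations by $o(1)$ in total variation. It preserves the hypotheses, after enlarging $K$. So we assume (D) and $\kappa\to0$.

We also assume $\tau\le1$, by moving any excess Gaussian variance into $\zeta$. Given $x$, the response has a density bounded by $K$. We will use the fact that a ball of radius $M\sqrt n$, in any dimension, has volume at most $e^{4M^2n}$. This follows by comparison with a Gaussian integral.

Let $N=I-H=\partial r/\partial y$, and let $\mathcal F$ be generated by $(x_i,\zeta_i,\tau_i)_{i\le n}$.

**Proposition 9.** *We have $\mathbb E\,\big|N_{11}-\mathbb E[N_{11}\mid\mathcal F]\big|\to0$. Under (H), we also have $\mathbb E(\operatorname{tr}N/n-\Lambda N_{11})_+\to0$.*

### 4.1 Reduction to a differentiable problem

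For $0<\varepsilon\le1/n$ and $\|w\|\le1$, add $\frac\varepsilon2\|b-w\|^2$ to the objective. Let $b_\varepsilon$ and $r_\varepsilon$ be the new fit and residual. Comparing objective values gives
$$\|b_\varepsilon\|\le\|\hat b\|+2,\qquad\|r_\varepsilon-r\|^2\le\varepsilon(\|\hat b\|+1)^2 .$$
The optimality condition says that $b_\varepsilon=\operatorname{prox}_R(\hat z)$, where
$$\Psi(\hat z)=\varepsilon w,\qquad\Psi(z)=z-(1-\varepsilon)\operatorname{prox}_R(z)-X^\top\big(y-X\operatorname{prox}_R(z)\big).\tag{1}$$

Lipschitz maps send null sets to null sets. By Fubini's theorem, for almost every deterministic $w$, the point $\hat z$ almost surely avoids any prescribed null set. For each $\varepsilon$, choose $w$ so that, almost surely:

- $P=\nabla\operatorname{prox}_R(\hat z)$ exists and satisfies $0\preceq P\preceq I$;
- in cases (b)–(d), $\hat z$ avoids the null set in the definition of tameness;
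- in case (b), $P$ is the linear part of an affine piece that is active at $\hat z$.

Here we used that two Lipschitz maps have the same Jacobian almost everywhere on the set where they agree. This also shows that (b) implies tameness.

Fix $n$ and let $\varepsilon\to0$. The 1-Lipschitz maps $y\mapsto r_\varepsilon$ converge pointwise, so their Jacobians converge weak-$*$ in $L^\infty(dy)$. Since $y$ has a density given $\mathcal F$, the Jacobians also converge weakly in $L^2(\mathbb P)$.

Both expressions in Proposition 9 are convex continuous functionals of $N$, and hence weakly lower semicontinuous. So we may choose $\varepsilon=\varepsilon_n$ such that each is at most its perturbed value plus $1/n$. It therefore suffices to treat the perturbed problem. **For the rest of §4, the symbols $b,r,N$ refer to that problem.**

For $t>0$ put $J_t(P)=P(I-P+tP)^{-1}$. The point $\hat z$ is Lipschitz in $y$. Differentiating (1) gives $db=J_\varepsilon(P)X^\top dr$ and $dr=dy-X\,db$. Hence, almost surely,
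$$N=N(J_\varepsilon(P)),\qquad V:=\partial b/\partial y=J_\varepsilon(P)X^\top N .$$

For $\varepsilon<\mu\le1$, the matrix $E=N(J_\mu(P))-N(J_\varepsilon(P))$ satisfies
$$0\preceq E\preceq N(J_\mu(P)),\qquad E\preceq\mu V^\top V,\qquad\operatorname{tr}E\le\mu\operatorname{tr}B_\emptyset(J_\mu(P)).\tag{2}$$
These are algebraic facts, valid for any design. To check them, first let $P$ be invertible and put $S=J_\varepsilon(P)^{-1}+X^\top X$. Then
$$V=S^{-1}X^\top,\qquad B_\emptyset(J_\mu(P))=(S+\mu-\varepsilon)^{-1},\qquad E=X\big[S^{-1}-(S+\mu-\varepsilon)^{-1}\big]X^\top .$$
Together with $X^\top X\preceq S$, these identities give (2). The general case follows by continuity in $P$.

### 4.2 Leverages as quadratic forms

Fix $\delta\in(0,1)$. For random vectors in $\mathbb R^n$, write $u\approx v$ if $\limsup_n\frac1n\mathbb E\|u-v\|_1\le C\delta$ for an absolute constant $C$.

**Lemma 10.** *There are constants $m,L$, labels $\pi$ as in Lemma 8 that are independent of the data and of $\mathcal F$, an event $\mathcal G$, and random matrices $B_1,\dots,B_m\in\mathbb B_L$ with the following two properties.*

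*(R1) $\ (N_{ii})_i\approx1_{\mathcal G}\,\big(\phi(x_i^\top B_{\pi(i)}x_i)\big)_i$.*

*(R2) If Borel sets $S_n$ satisfy $s_n:=\sup_{B\in\mathbb B_L}\mathbb P((x,B)\in S_n)\to0$, then $1_{\mathcal G}\,\big(1\{(x_i,B_{\pi(i)})\in S_n\}\big)_i\approx0$.*

Property (R2) allows us to treat $B_{\pi(i)}$ as if it were independent of $x_i$.

*Proof.* The constant $\mu\in(0,1]$ will be chosen in Step 4. Steps 1–3 hold for any choice. Put
$$J=J_\mu(P),\qquad L=2/\mu,\qquad m=\lceil L^2(1+K)/\delta^2\rceil .$$
By (X), (Y) and (F), there is $M$ such that the event
$$\mathcal G_0=\big\{\|X\|\le1\ \text{ and }\ \|y\|,\|b\|,\|r\|,\|\hat z\|\le M\sqrt n\big\}$$
has probability at least $1-\delta$ for large $n$.

*In cases (b)–(d)*, let $T=\emptyset$ and let $\mathcal G$ be the sure event. By tameness, choose $\hat P$ from a deterministic set of $e^{O(n)}$ Jacobians, with $\|\hat P-P\|\le\delta\mu^2/2$. Put $\hat J=J_\mu(\hat P)+\frac\delta2I$. Note that $J_\mu$ is $\mu^{-2}$-Lipschitz, by the resolvent identity.

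*In case (a)*, let $T=\{1,\dots,\lfloor\delta n\rfloor\}$ and $\hat J=J$. With $\theta=\delta^2/K$, let
$$\mathcal G=\mathcal G_0\cap\{\|r_T\|\ge\theta\sqrt n\}.$$

In all cases $J\preceq\hat J\preceq J+\delta I\preceq LI$. Let $X'$ be $X$ with the rows in $T$ set to zero, and let primes denote matrices built from $X'$. Define $B_k=B'_{\mathcal I_k}(\hat J)$.

**Step 1: proof of (R2).** For deterministic $J_0\in\mathbb B_L$, let $\mathcal E(J_0)$ be the event that, for some $k$, more than $\delta n/m$ indices $i\in\mathcal I_k\setminus T$ satisfy $(x_i,B'_{\mathcal I_k}(J_0))\in S_n$. Given $\pi$, the matrix $B'_{\mathcal I_k}(J_0)$ is independent of the rows in $\mathcal I_k$. Therefore
$$\mathbb P(\mathcal E(J_0))\le m\,2^n s_n^{\delta n/m}.\tag{3}$$
This is eventually smaller than $e^{-Cn}$ for every $C$.

It suffices to show that $\mathbb P(\mathcal E(\hat J)\cap\mathcal G)\to0$. In cases (b)–(d), this follows from (3) and a union bound.

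In case (a) we use a bound of Kac–Rice type. Condition on $\pi$ and on the observations outside $T$, and write $\mathbb P_T$ for the conditional probability. We claim that, for every Borel set $Z$,
$$\mathbb P_T(\hat z\in Z,\ \mathcal G)\le e^{O(n)}\operatorname{vol}(Z).\tag{4}$$
It is enough to prove this for all balls $Z$ of sufficiently small radius $\rho$. Let $z$ be the centre of such a ball, and put $u=y_T-X_T\operatorname{prox}_R(z)$.

On $\mathcal G\cap\{\hat z\in Z\}$ we have $\|u-r_T\|\le\rho$, and so $\theta\sqrt n/2\le\|u\|\le2M\sqrt n$. On the same event $\Psi$ is 3-Lipschitz. By (1), the vector $X_T^\top u$ then lies in a ball $Z'$ of radius $3\rho$, whose centre is fixed by the conditioning.

Given $X_T$, the vector $u$ has a density bounded by $K^n$. So the left side of (4) is at most
$$K^n\int_{\theta\sqrt n/2\le\|v\|\le2M\sqrt n}\mathbb P(X_T^\top v\in Z')\,dv .$$

Write $\mathsf M(\xi)$ for the supremum of the density of $\xi$. Bobkov and Chistyakov [5, Theorem 1] prove that independent random vectors in $\mathbb R^p$ satisfy
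$$\mathsf M\Big(\sum_i\xi_i\Big)^{-2/p}\ge\frac1e\sum_i\mathsf M(\xi_i)^{-2/p}.$$
Hence $X_T^\top v$ has a density bounded by $(K\sqrt{en}/\|v\|)^p=e^{O(n)}$. The domain of integration has volume $e^{O(n)}$, and $\operatorname{vol}(Z')=3^p\operatorname{vol}(Z)$. This proves (4).

Each event $\mathcal E(J_0)$ is determined by the conditioning variables. So (4) and (3) give
$$\mathbb P(\mathcal E(\hat J)\cap\mathcal G)\le e^{O(n)}\int_{\|z\|\le M\sqrt n}\mathbb P\big(\mathcal E(J_\mu(\nabla\operatorname{prox}_R(z)))\big)\,dz\to0 .$$

**Step 2: $1_{\mathcal G^c}(N_{ii})_i\approx0$.** Only case (a) needs an argument, and $\mathcal G_0^c$ contributes at most $\delta$.

The residual $r_i$ is nondecreasing in $y_i$, with derivative $N_{ii}$. Integrating over $y_i$ gives
$$\mathbb E\big[N_{ii}1\{|r_i|\le\delta/K\}\big]\le2\delta .$$
If $\|r_T\|<\theta\sqrt n$, at most $\delta^2n$ indices in $T$ have $|r_i|>\delta/K$. Therefore
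$$\mathbb E\Big[1\{\|r_T\|<\theta\sqrt n\}\,\frac1{|T|}\sum_{i\in T}N_{ii}\Big]\le3\delta+o(1).$$
By exchangeability, the average of $N_{ii}$ over $T$ differs from $\operatorname{tr}N/n$ by $o(1)$ in $L^2$. The claim follows.

**Step 3: three approximations.** The matrix $N-N'(J_\varepsilon(P))$ has rank at most $2|T|$ and norm at most one. So
$$\operatorname{diag}N\approx\operatorname{diag}N'(J_\varepsilon(P)).$$
By the resolvent identity, $N'(J)-N'(\hat J)$ has nuclear norm at most $\delta\|X\|_F^2\le\delta n$. Moreover, $\hat J$ is independent of $\pi$, and $\mathbb E\|XX^\top\|_F^2\le(1+K)n$. Lemma 8 and $|T|\le\delta n$ now give
$$\operatorname{diag}N'(J)\approx\operatorname{diag}N'(\hat J)\approx\big(\phi(x_i^\top B_{\pi(i)}x_i)\big)_i .\tag{5}$$

**Step 4: removing the ridge $\mu$.** Let $E'=N'(J)-N'(J_\varepsilon(P))\succeq0$. It remains to choose $\mu$ so that $1_{\mathcal G}\operatorname{diag}E'\approx0$.

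*Case (c).* Here $J\preceq I/\mu_0$. By (2), the choice $\mu=\min(1,\delta\mu_0/K)$ gives $\operatorname{tr}E'\le\delta n$.

*Case (b).* Given $X$, equation (1) is a linear system on each affine piece. So $b$ equals one of $e^{O(n)}$ affine functions $b_0+V_0y$, and $V$ equals the corresponding $V_0$.

For one such function, the set of $y$ with $\|y\|\le M\sqrt n$ and $\|b_0+V_0y\|\le M\sqrt n$ lies in a translate of the ellipsoid
$$\{v:\ v^\top(I+V_0^\top V_0)v\le8M^2n\}.$$
Its conditional probability is therefore at most $e^{O(n)}\det(I+V_0^\top V_0)^{-1/2}$. A union bound gives a constant $C_1$, not depending on $\mu$, such that
$$\mathbb P\big(\log\det(I+V^\top V)>C_1n\big)\le\delta+o(1).$$
Let $v_j$ be the eigenvalues of $V^\top V$. By (2) and concavity of the logarithm,
$$\operatorname{tr}E'\le\sum_j\min(1,\mu v_j)\le\frac{\log\det(I+V^\top V)}{\log(1+1/\mu)} .$$
Choose $\mu$ with $C_1\le\delta\log(1+1/\mu)$.

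*Cases (a) and (d).* We first check that (a) implies (S). Let $B\in\mathbb B_1$ with $\operatorname{tr}B\ge\alpha n$. Since $\|x\|\le1$,
$$\mathbb P(x^\top Bx<c)\le(K\sqrt n)^p\operatorname{vol}\{v:v^\top(I+B/c)v\le2\}\le e^{O(n)}(1+1/c)^{-\alpha n/2}.$$
This tends to zero when $c$ is small.

Now take $c$ from (S) with $\alpha=\delta/2$, and put $\mu=\min(1,c\delta)$. If $\mu\operatorname{tr}B'_\emptyset(J)\le\delta n$, then $\operatorname{tr}E'\le\delta n$ by (2).

Otherwise, $\operatorname{tr}B_k>L\delta n/2$ for every $k$. Apply (R2) to
$$S_n=\{(v,B):\ \operatorname{tr}B\ge L\delta n/2,\ v^\top Bv<cL\}.$$
Outside the exceptional indices of (R2), we get $\phi(x_i^\top B_{\pi(i)}x_i)\le1/(cL)\le\delta$. Since $E'\preceq N'(J)$, the claim follows from (5). ∎

### 4.3 Proof of Proposition 9

Let $Q(B)\in\mathcal Q_n$ be the approximant of $B$ from Lemma 6. Apply (R2) to $S_n=\{(v,B):|v^\top(B-Q(B))v|>\delta\}$. Together with (R1), this gives $\operatorname{diag}N\approx\hat u$ for a random element $\hat u$ of
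$$\mathcal U=\{0\}\cup\big\{\big(\phi(x_i^\top Q_{\pi(i)}x_i)\big)_i:\ Q_1,\dots,Q_m\in\mathcal Q_n\big\}.$$
The set $\mathcal U$ has $e^{o(n)}$ elements and is determined by $X$ and $\pi$.

Condition on $\mathcal F$ and $\pi$, and let $\bar N_i=\mathbb E[N_{ii}\mid\mathcal F]$. For $u\in\mathcal U$, put $a_i(u)=\operatorname{sign}(u_i-\bar N_i)$. As a function of the Gaussian vector $(g_1,\dots,g_n)$, the field $(a_i(u)r_i)_i$ is 1-Lipschitz. Its divergence is $\sum_ia_i(u)\tau_iN_{ii}$. Lemma 7(i) and a union bound give, with probability tending to one,
$$\max_{u\in\mathcal U}\sum_ia_i(u)\tau_i(N_{ii}-\bar N_i)\le\delta n .$$
On this event,
$$\sum_i\tau_i|N_{ii}-\bar N_i|\le\|\operatorname{diag}N-\hat u\|_1+\sum_ia_i(\hat u)\tau_i(\hat u_i-\bar N_i)\le2\|\operatorname{diag}N-\hat u\|_1+\delta n .$$
Since $\delta$ is arbitrary, exchangeability gives $\mathbb E\,\tau_1|N_{11}-\bar N_1|\to0$. As $1/\tau_1$ is tight, the first claim follows.

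Now assume (H), and put $\nu_k=1_{\mathcal G}\,\phi(\operatorname{tr}(\Gamma B_k))$. Let $\eta_i$ be the distance from $N_{ii}$ to the interval $[\nu_{\pi(i)}/\Lambda,\ \nu_{\pi(i)}]$. Since $\phi(\Lambda t)\ge\phi(t)/\Lambda$, properties (R1), (R2) and (H) give $\eta\approx0$.

The labels are independent of $N$. So the average of $N_{ii}$ over each block equals $\operatorname{tr}N/n+o_P(1)$. Writing $\bar\eta_k$ for the average of $\eta_i$ over block $k$, we get
$$\operatorname{tr}N/n\le\nu_{\pi(i)}+\bar\eta_{\pi(i)}+o_P(1)\le\Lambda N_{ii}+\Lambda\eta_i+\bar\eta_{\pi(i)}+o_P(1).$$
Subtract $\Lambda N_{ii}$, take positive parts, average over $i$, and let $\delta\to0$. ∎

## 5. Proofs of Theorem 1 and Corollary 2

We return to the unperturbed problem.

**Proof of Theorem 1.** Part (iii) follows from Proposition 9. For the statement with $\Lambda=1$, use $\mathbb E(\nu-N_{11})=0$.

(i) Let $\rho(u)$ be the first residual after $y_1$ is replaced by $y_1+u$. This function is nondecreasing and 1-Lipschitz.

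For fixed $u$, the law of the shifted data, jointly with the variables generating $\mathcal F$, is contiguous to the original law. Indeed, on $\{\tau_1\ge a\}$ the likelihood ratio has second moment at most $e^{u^2/a^2}$, and $\mathbb P(\tau_1<a)\le Ka$.

Proposition 9 therefore gives $\rho'(u)-\mathbb E[N_{11}\mid\mathcal F]\to0$ in probability, for each fixed $u$. Integrating and using bounded convergence, we get for every $U$
$$\sup_{|u|\le U}|\rho(u)-r_1-uN_{11}|\to0\quad\text{in probability.}\tag{6}$$

If $y_1$ is replaced by $x_1^\top\hat b^{(-1)}$, then $\hat b^{(-1)}$ minimizes the full objective. This is the leave-one-out lemma of Craven and Wahba [10], and it says that $\rho(-e_1)=0$. The second claim in (i) now follows from (6).

For the first claim, note that $\|r\|=O_P(\sqrt n)$, so $r_1=O_P(1)$ by exchangeability. On $\{N_{11}\ge c\}$, equation (6) gives
$$\rho(-r_1/N_{11}-\delta)<0<\rho(-r_1/N_{11}+\delta),$$
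except on an event of vanishing probability. By monotonicity, every zero of $\rho$ is then within $\delta$ of $-e_1^{\rm ALO}$.

(ii) The first two quantities agree by (i). For the third we use the bound of Bousquet and Elisseeff [6, Lemma 9], which goes back to Devroye and Wagner. For a symmetric algorithm and bounded $\psi$, the mean squared difference between leave-one-out and the risk is at most
$$C_\psi\Big(\frac1n+\mathbb E\big|\psi(x^\top\hat b,y)-\psi(x^\top\hat b^{(-n)},y)\big|\Big).$$
So we must show that one extra training observation barely changes a test prediction.

Add an observation $n+1$, and let $r^+$ and $\rho^+$ refer to the enlarged sample. If $y_{n+1}$ were equal to $x_{n+1}^\top\hat b$, the residual vector would be $(r,0)$. Hence
$$\sum_{i\le n}(r_i^+-r_i)^2\le(y_{n+1}-x_{n+1}^\top\hat b)^2=O_P(1),$$
by (D), (Y) and (F). By exchangeability, $\rho^+(0)-\rho(0)\to0$ in probability.

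Contiguity extends this to each fixed $u$, and the Lipschitz property makes it uniform on compact sets. Thus (6) also holds with $\rho^+$ in place of $\rho$. By non-interpolation, all zeros of $\rho$ and $\rho^+$ lie within $o_P(1)$ of $-e_1^{\rm ALO}$.

Let $\tilde b$ be the fit on observations $2,\dots,n+1$. By the leave-one-out lemma, $\rho^+$ vanishes at $x_1^\top\tilde b-y_1$. Therefore $x_1^\top(\tilde b-\hat b^{(-1)})\to0$ in probability. After relabelling, this is the required stability. ∎

**Proof of Corollary 2.** We first bound the coefficients, using a version of the small-ball method [15].

Put $\xi_i=\sqrt n\,x_i$. Let $\mathcal C$ be the set of unit vectors $u$ with $\|u\|_1\le\sqrt{\theta n}$, where $\theta>0$ is small. Hölder's inequality gives $\mathbb E|\xi_1^\top u|\ge K^{-2}$ and $\|u\|_{4/3}\le(\theta n)^{1/4}$ on $\mathcal C$. By symmetrization and contraction, with independent signs $\epsilon_i$,
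$$\mathbb E\sup_{u\in\mathcal C}\Big|\frac1n\sum_i|\xi_i^\top u|-\mathbb E|\xi_1^\top u|\Big|\le\frac{4(\theta n)^{1/4}}n\,\mathbb E\Big\|\sum_i\epsilon_i\xi_i\Big\|_4\le4(3K^2\theta)^{1/4}.$$
When $\|X\|\le1$, deleting one term changes the average by at most $n^{-1/2}$. So, with probability at least $1-C_K\theta^{1/4}-o(1)$, we have $\|X_{-i}u\|\ge1/(3K^2)$ for all $i$ and all $u\in\mathcal C$.

Every full or deleted fit $b$ satisfies $\lambda\|b\|_1\le\|y\|^2/2$, and its vector of fitted values has norm at most $2\|y\|$. On the event above, either $\|b\|\le\|b\|_1/\sqrt{\theta n}$ or $\|b\|\le6K^2\|y\|$. Consequently
$$\|\hat b\|+\max_i\|\hat b^{(-i)}\|=O_P(\sqrt n).$$
This proves (F). Since $\hat b^{(-i)}$ is independent of $(x_i,y_i)$, the fourth-moment assumptions also give
$$\frac1n\sum_ie_i^4=O_P(1),\qquad\mathbb E[(y-x^\top\hat b)^4\mid\hat b]=O_P(1).\tag{7}$$

Theorem 1 now applies, in case (b). Both $r_i$ and $N_{ii}e_i$ lie between $0$ and $e_i$. So part (i) and (7) give
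$$\frac1n\sum_i(r_i-N_{ii}e_i)^2\to0\quad\text{in probability.}\tag{8}$$

Almost surely, $\operatorname{tr}H$ is the rank of the set of columns $j$ with $|(X^\top r)_j|=\lambda$ [19]. So, when $\|X\|\le1$,
$$\lambda^2(1-\nu)\le\frac{\|r\|^2}n\le2\sqrt\nu\,\Big(\frac1n\sum_ie_i^4\Big)^{1/2}+o_P(1).$$
Hence $1/\nu=O_P(1)$. Part (iii) then gives $1/N_{11}=O_P(1)$.

Apply part (ii) to $\psi=\min\{(y-t)^2,U\}$, and use (7) to let $U\to\infty$. This proves the claim about mean squared error. If $\Lambda=1$, part (iii) and (7) allow us to replace $N_{ii}$ by $\nu$ in (8). This proves the claim about generalized cross-validation. ∎

## 6. Proofs of Theorems 3 and 4

Adding a random linear term is a familiar smoothing device; see, for example, the Gaussian probe in [22]. Here it combines with Lemma 7(ii).

**Proof of Theorem 3.** Write $\ell_j=\ell(\cdot,y_j)$. Let $G$ be the gradient of the convex conjugate of $b\mapsto\sum_{j\ge2}\ell_j(x_j^\top b)+R(b)$. It is independent of observation 1, and $0\preceq\nabla G\preceq I/\mu$ almost everywhere. With $\theta_1=\sigma g-s_1x_1$, we have
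$$t_1=x_1^\top G(\theta_1),\qquad t_1^{{\rm LOO},\sigma}=x_1^\top G(\sigma g).$$
The second inequality of the theorem follows from (D) and $\mathbb E\|G(\sigma g)-G(0)\|^2\le\sigma^2p/\mu^2$.

*The weight has small variance.* Define
$$\Delta(\theta)=x_1^\top\big(\nabla G(\theta)-\mathbb E_g\nabla G(\sigma g)\big)x_1,$$
so that $|\Delta|\le1/\mu$. Given the data, let $\mathcal C$ be the covariance operator of the random matrix $\mu\nabla G(\sigma g)$. Lemma 7(ii), applied to $f(g)=\mu G(\sigma g)/\sigma$, gives $\mathcal C\preceq12I$. Also $\operatorname{tr}\mathcal C\le p$. Since $x_1$ is independent of $\mathcal C$,
$$\mu^2\,\mathbb E\Delta(\sigma g)^2=\mathbb E\operatorname{tr}(\mathcal C\mathcal T)\le12\,\omega .\tag{9}$$

*Change of measure.* Fix the data. The map $\theta\mapsto\theta+x_1\ell_1'(x_1^\top G(\theta))$ sends $\theta_1$ to $\sigma g$. It is a bi-Lipschitz bijection, because the full fit is unique and Lipschitz in the tilt. Its Jacobian determinant is at most $1+\beta/\mu$. So the density of $\theta_1$ with respect to $N(0,\sigma^2I)$ is at most
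$$(1+\beta/\mu)\exp\big(|x_1^\top\theta|/\sigma^2\big).$$
The same bound holds for the law of $\sigma g-ux_1$, for each $|u|\le1$.

*Identification of the ALO weight.* The map
$$\Theta(q)=q+\sum_{j\ge2}x_j\,\ell_j'\big(x_j^\top\nabla R^*(q)\big)$$
is likewise a bi-Lipschitz bijection. It satisfies $G\circ\Theta=\nabla R^*$ and $\Theta(\sigma g-X^\top s)=\theta_1$. In particular, $\sigma g-X^\top s$ has a density. The chain rule gives, almost surely,
$$\nabla G(\theta_1)=J\Big(I+\sum_{j\ge2}d_jx_jx_j^\top J\Big)^{-1}.$$
The convention for $d_j$ is harmless, because a real Lipschitz function has zero gradient almost everywhere on the preimage of a null set. By the Sherman–Morrison formula,
$$t_1^{{\rm ALO},\sigma}=t_1+s_1\,x_1^\top\nabla G(\theta_1)x_1 .$$

*Conclusion.* Almost surely, $t_1^{{\rm LOO},\sigma}=t_1+\int_0^{s_1}x_1^\top\nabla G(\sigma g-ux_1)x_1\,du$. Hence
$$\big|t_1^{{\rm ALO},\sigma}-t_1^{{\rm LOO},\sigma}\big|\le|\Delta(\theta_1)|+\int_{-1}^1|\Delta(\sigma g-ux_1)|\,du .$$
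By the change of measure, the mean square of the right side is at most
$$9(1+\beta/\mu)\,\mathbb E\big[\Delta(\sigma g)^2e^{|x_1^\top g|/\sigma}\big].$$
For $k>1$, Hölder's inequality and (9) bound the last expectation by $24\mu^{-2}\omega^{1-1/k}e^{k/(2\sigma^2)}$.

Take $k=\sigma\sqrt{2\log(1/\omega)}$. If this number is at most one, the claimed bound exceeds $\mu^{-2}$. It then holds trivially, because the error never exceeds $1/\mu$. ∎

**Proof of Theorem 4.** We construct a random penalty, independent of the data and of $g$, and then fix a realization.

Let $v_1,\dots,v_n$ be independent copies of $x$, and put $S=\sum_kv_kv_k^\top$ and $M=16K(1+K)/\kappa_0$. Let $\Pi$ be the spectral projection of $S$ onto $[0,M]$, and put $a_k=\Pi v_k$. With independent uniform phases $\varphi_k$, define $R$ through its conjugate:
$$R^*(q)=\frac14\|q\|^2+\frac1{4M}\sum_k\cos(a_k^\top q+\varphi_k).$$
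Its Hessian lies between $I/4$ and $3I/4$. So $R$ is smooth and 1-strongly convex.

For the loss $-t$ we have $s_i=-1$ and $d_i=0$. The fit is $\nabla R^*(q)$, where $q=\sigma g+\sum_jx_j$. Put $u_k=a_k^\top x_1$ and $\alpha_k=a_k^\top q+\varphi_k$. Then
$$t_1^{{\rm ALO},\sigma}-t_1^{{\rm LOO},\sigma}=\frac1{4M}\sum_ku_k\big[\sin(\alpha_k-u_k)-\sin\alpha_k+u_k\cos\alpha_k\big].$$
Averaged over the phases, the terms are orthogonal. Since $|u_k|\le1$, the mean square is at least
$$\frac1{32M^2}\,\mathbb E\sum_ku_k^2(1-\cos u_k)^2\ge\frac1{288M^2}\,\mathbb E\sum_ku_k^6 .$$

It remains to bound the last sum from below. By (D),
$$\mathbb E\sum_k\big((v_k-a_k)^\top x_1\big)^2\le\frac Kn\,\mathbb E\operatorname{tr}[S(I-\Pi)]\le\frac{K\,\mathbb E\|S\|_F^2}{nM}\le\frac{\kappa_0}{16}.$$
Since $|(v_k-a_k)^\top x_1|\le1$, it follows that
$$\kappa_0\le\mathbb E\sum_k(v_k^\top x_1)^4\le8\,\mathbb E\sum_ku_k^4+\kappa_0/2 .$$
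Also $\mathbb E\sum_ku_k^2\le K$. By Cauchy–Schwarz, $\mathbb E\sum_ku_k^6\ge\kappa_0^2/(256K)$. Some realization of the penalty attains at least the average error. ∎
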